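\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}

\title{Uniqueness in law for polynomial jump-diffusions\\ with bounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every one-dimensional polynomial jump-diffusion with bounded jumps is unique in law, on any closed state space. No moment determinacy, ellipticity, symmetry or monotonicity is assumed. The statement fails in every higher dimension. We give an explicit polynomial operator on a planar strip, with bounded jumps and an entire symbol, that has a continuum of mutually singular solutions from the same starting point and no Feller solution.

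\medskip
\noindent\textit{Keywords:} Polynomial process, martingale problem, jumps, uniqueness in law, stochastic invariance.

\medskip
\noindent\textit{MSC Classification:} 60J76, 60J25, 60H10.
\end{abstract}

\section{Introduction}

Let $E\subset\R^d$ be closed, and consider the operator
\begin{equation}\label{eq:G}
\G f(x)=b(x)^\top\nabla f(x)+\frac12\Tr\big(a(x)\nabla^2f(x)\big)
+\int\big(f(x+\eta)-f(x)-\eta^\top\nabla f(x)\big)\,\nu(x,d\eta),\quad x\in E.
\end{equation}
Here $b$ and $a$ are measurable, $a(x)$ is positive semi-definite, and $\nu$ is a kernel from $E$ into $\R^d\setminus\{0\}$ with $\int|\eta|^2\nu(x,d\eta)<\infty$. A \emph{solution started at $x$} is an $E$-valued c\`adl\`ag process $X$ with $X_0=x$ such that $f(X_t)-\int_0^t\G f(X_s)ds$ is a martingale for every $f\in C_c^\infty(\R^d)$. Our standing assumptions are:
\begin{gather}
\text{there is $R<\infty$ such that $\nu(x,\{|\eta|>R\})=0$ for all $x\in E$;}\tag{$H_1$}\label{H1}\\
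\text{for each polynomial $f$, $\G f$ agrees on $E$ with a polynomial of degree at most $\deg f$.}\tag{$H_2$}\label{H2}
\end{gather}
Under \eqref{H2}, solutions are called polynomial jump-diffusions \cite{CKT,FL20}. All their mixed moments are determined by $\G$ and $x$. We ask whether their law is determined as well.

The answer is positive when the moments determine the marginals, in particular when $E$ is compact \cite{FL16,CLS}. This argument breaks down for a variance of quadratic growth, as geometric Brownian motion shows. Kallsen and Kr\"uhner \cite{KK} proved that uniqueness can indeed fail, already on $\R$ and on $\R_+$. In their examples the jump size is proportional to the state, and different solutions live on different geometric sequences. Such jumps violate \eqref{H1}. This leaves the case of bounded jumps, which is the closest to the uniqueness problem for polynomial diffusions studied in \cite{FL16}.

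The usual uniqueness criteria do not decide this case, even for $d=1$. The Fourier methods of \cite{Hoh,KK} require an elliptic symbol, and the pathwise methods of \cite{FuLi,LM} require monotonicity in the compensated jump term. Neither is available in general for a kernel such as
\[
\nu(x,d\eta)=\sum_{n\ge1}2^{-n}\,\frac{(x-x_n)^2}{\eta_n^2}\,\delta_{\eta_n}(d\eta),\qquad x\in\R,
\]
with $(x_n)$ bounded and $0\ne\eta_n\to0$. On the half-line, branching processes with collisions have generators that are quadratic in the state, and they can be studied through Laplace duality with a diffusion \cite{FV}. We use the analytic form of that idea in one part of our proof.

We show that the answer depends on the dimension. By Theorem \ref{thm:one}, \eqref{H1}--\eqref{H2} imply uniqueness in law on every state space $E\subset\R$. By Theorem \ref{thm:two}, they do not for $d=2$, and hence for any $d\ge2$. The counterexample needs jumps and lives on a strip. We do not settle the multidimensional problem without jumps, nor the special case $E=\R^d$ with $d\ge2$.

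Throughout, $C$ denotes a finite constant that may change from line to line. Inequalities between symmetric matrices are in the sense of quadratic forms. We write $A^+$ for the Moore--Penrose pseudoinverse of $A$, $V^*$ for the conjugate transpose of $V$, and $|\Gamma|$ for the Lebesgue measure of $\Gamma\subset\R$. Quotients such as $(1-\cos u\eta)/\eta^2$ are extended by continuity to $\eta=0$.

Section \ref{sec:one} treats dimension one and Section \ref{sec:two} contains the counterexample. Standard facts on the martingale problem are collected in the Appendix.

\section{Uniqueness in dimension one}\label{sec:one}

We first fix the meaning of a state space.

\begin{definition}[State space]
A closed set $D\subset E$ is a state space for $\G$ if every $x\in D$ is the starting point of at least one $D$-valued solution.
\end{definition}

\begin{theorem}\label{thm:one}
Let $d=1$, assume \eqref{H1}--\eqref{H2}, and let $E$ be a state space for $\G$. Then, for every $x\in E$, all solutions started at $x$ have the same law.
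\end{theorem}

Let us outline the argument. If $E$ is unbounded, \eqref{H1} forces the jump kernel to be quadratic in $x$. If moreover there are arbitrarily small jumps, the requirement that they stay in $E$ forces $E$ to be the line, or a half-line together with at most two points. This is Lemma \ref{lem:structure}.

On a half-line, the Laplace transform of $X_t$ solves a real parabolic equation, and the invariance conditions at the endpoint supply a Lyapunov function for it. On the line, the Fourier transform solves an equation with complex coefficients, whose dispersive part may be much larger than its dissipative part. Lemma \ref{lem:freq} shows that the dissipation is nevertheless as large as possible, up to a constant, on half of every dyadic range of frequencies. We then use an energy estimate with a weight that decreases only at those frequencies.

Set $\rho(x,d\eta):=a(x)\delta_0(d\eta)+\eta^2\nu(x,d\eta)$, so that
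\begin{equation}\label{eq:Grho}
\G f(x)=b(x)f'(x)+\int\!\!\int_0^1(1-s)f''(x+s\eta)\,ds\,\rho(x,d\eta).
\end{equation}
By \eqref{H2}, $b(x)=b_0+b_1x$ on $E$.

\begin{lemma}\label{lem:structure}
In the setting of Theorem \ref{thm:one}, let $E$ be unbounded. There are a finite measure $\mu$ on $[-R,R]$ and bounded measurable functions $p_0,p_1,p_2$ such that
\begin{equation}\label{eq:quad}
\rho(x,d\eta)=p(x,\eta)\mu(d\eta),\qquad p(x,\eta):=p_0(\eta)+p_1(\eta)x+p_2(\eta)x^2,\qquad x\in E,
\end{equation}
and $p(\cdot,\eta)\ge0$ on $E$ for $\mu$-a.e.\ $\eta$. Moreover, possibly after the reflection $x\mapsto-x$, one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $\mu(\{0<|\eta|<r\})=0$ for some $r>0$;
\item $E=I\cup[\alpha,\infty)$, where $I\subset(-\infty,\alpha)$ has at most two points, and $\mu((-\infty,0))=0$;
\item $E=\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step 1. For $n\ge0$, the moment $m_n(x):=\int\eta^n\rho(x,d\eta)$ equals $\G[(\cdot-x)^{n+2}](x)$. By \eqref{H2}, it agrees on $E$ with a polynomial of degree at most $n+2$. Since $|m_n|\le R^nm_0$ and $E$ is unbounded, this degree is at most two.

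Choose distinct $x_1,x_2,x_3\in E$, with Lagrange polynomials $l_1,l_2,l_3$. For $x\in E$, the measures $\rho(x,\cdot)$ and $\sum_jl_j(x)\rho(x_j,\cdot)$ have compact support and the same moments, so they coincide. This gives \eqref{eq:quad} with $\mu:=\sum_j\rho(x_j,\cdot)$. Note that $\sum_jp(x_j,\eta)=1$ for $\mu$-a.e.\ $\eta$.

\smallskip
Step 2. By \eqref{eq:Grho} and \eqref{eq:quad}, $\G f$ is continuous on $E$ for $f\in C_c^\infty(\R)$. Applying Lemma \ref{lem:pmp} to $\pm f$, with $f$ supported outside $E$, shows that $x+\eta\in E$ for $\nu(x,\cdot)$-a.e.\ $\eta$.

Call $\eta$ \emph{admissible} if $p(\cdot,\eta)$ is a nonzero polynomial, is nonnegative on $E$, and satisfies
\begin{equation}\label{eq:shift}
x\in E,\quad p(x,\eta)\ne0\quad\Longrightarrow\quad x+\eta\in E.
\end{equation}
Then $\mu$-a.e.\ $\eta$ is admissible. Indeed, outside one null set the last two properties hold for all $x$ in a countable dense subset of $E$, and they extend to $E$ by continuity and closedness.

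\smallskip
Step 3. Suppose that (i) fails. After a reflection, there are admissible $\eta_n\downarrow0$ with $\eta_n>0$. Each $p(\cdot,\eta_n)$ has at most two real roots. Passing to a subsequence, we find $J\subset\R$, with at most two points, such that every compact set disjoint from $J$ contains no such root for large $n$.

Let $x\in E\setminus J$, and choose $y>x$ with $[x,y]\cap J=\emptyset$. For large $n$, \eqref{eq:shift} shows that all points $x+k\eta_n\le y$, $k\ge0$, belong to $E$. Hence $[x,y]\subset E$. Now fix $n$ with $\eta_n<y-x$. By \eqref{eq:shift} and closedness, the translate by $\eta_n$ of a nondegenerate interval contained in $E$ is contained in $E$. By iteration, $[x,\infty)\subset E$.

Since $E\setminus J\ne\emptyset$, either $E=\R$, or $E=I\cup[\alpha,\infty)$ with $\alpha:=\inf(E\setminus J)$ and $I\subset J\cap(-\infty,\alpha)$. In the second case, an admissible $\eta<0$ would send infinitely many points of $[\alpha,\alpha+|\eta|)$ into $I$. This is impossible, so (ii) holds.
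\end{proof}

The next lemma is the key to the case $E=\R$. Note that the set of frequencies it produces is the same for all directions in $\R^2$.

\begin{lemma}\label{lem:freq}
Let $\mu$ be a finite measure on $\R$, and let $M$ be a bounded measurable function with values in the positive semi-definite real $2\times2$ matrices. Set
\[
S(u):=\int\frac{1-\cos u\eta}{\eta^2}\,M(\eta)\mu(d\eta),\qquad
T(u):=\int\min(u^2,\eta^{-2})\,M(\eta)\mu(d\eta).
\]
There is a universal $c>0$ such that $\Gamma:=\{u>0:S(u)\ge c\,T(u)\}$ satisfies
\[
|\Gamma\cap[U,2U]|\ge U/2\qquad\text{for all }U>0.
\]
\end{lemma}

\begin{proof}
Let $u$ be uniformly distributed on $[U,2U]$. Put $\delta:=1/6400$ and $\gamma(\eta):=\min(U^2,\eta^{-2})$, and consider the event
\[
N_\eta:=\big\{(1-\cos u\eta)/\eta^2\le\delta\gamma(\eta)\big\}.
\]
If $U|\eta|\le1$, then $N_\eta$ is empty, because $1-\cos y\ge y^2/3$ for $|y|\le2$. If $\ell:=U|\eta|>1$, then $u|\eta|$ is uniform on an interval of length $\ell$, and on $N_\eta$ it lies within $\pi\sqrt{\delta/2}$ of $2\pi\Z$. Therefore
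\[
\PP(N_\eta)\le\frac1\ell\Big(\frac{\ell}{2\pi}+2\Big)2\pi\sqrt{\delta/2}\le10\sqrt\delta=\frac18 .
\]

Set $B:=\int\1_{N_\eta}\gamma(\eta)M(\eta)\mu(d\eta)$. Then $0\le B\le T(U)$ and $\E[B]\le T(U)/8$, so that $\E\Tr(T(U)^+B)\le1/4$. By Markov's inequality, $\Tr(T(U)^+B)\le1/2$ with probability at least $1/2$. The range of $B$ is contained in that of $T(U)$, so $B\le T(U)/2$ on this event. It follows that, on the same event,
\[
S(u)\ge\delta\big(T(U)-B\big)\ge\frac\delta2\,T(U)\ge\frac\delta8\,T(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take two solutions with the same starting point, and let $\Delta_t$ be the difference of their laws at time $t$. By Lemma \ref{lem:marg}, it is enough to show that $\Delta_t=0$. By Lemma \ref{lem:mom}, all moments of $|\Delta_t|$ are locally bounded in $t$, and
\begin{equation}\label{eq:forward}
\int f\,d\Delta_t=\int_0^t\!\int\G f\,d\Delta_s\,ds
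\end{equation}
for every smooth $f$ such that $f,f',f''$ have polynomial growth.

\medskip
\noindent\textbf{Part a.} We begin with two elementary cases. If $E$ is bounded, then $\Delta_t=0$ because all its moments vanish, again by Lemma \ref{lem:mom}. From now on $E$ is unbounded, and Lemma \ref{lem:structure} applies.

In case (i), $a$ and $\beta:=b-\int_{\eta\ne0}p(\cdot,\eta)\eta^{-1}\mu(d\eta)$ are polynomials on $E$. Every solution can be realized (see \cite{Ku11}) as a weak solution of
\[
dX_t=\beta(X_t)dt+\sqrt{a(X_t)}\,dW_t+\int\eta\,\1_{\{v\le p(X_{t-},\eta)\}}\,N(dt,d\eta,dv),
\]
where $N$ is a Poisson measure with intensity $dt\,\1_{\{\eta\ne0\}}\eta^{-2}\mu(d\eta)\,\1_{\{v>0\}}dv$. As long as $X$ stays in a given compact set, only atoms with bounded $v$ matter, and these form a locally finite set of times. Between them, pathwise uniqueness holds by the Yamada--Watanabe criterion \cite{YW}. Thus pathwise uniqueness holds, and it implies uniqueness in law \cite{Ku14}.

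\medskip
\noindent\textbf{Part b.} We turn to case (ii). After a translation, $\alpha=0$.

\smallskip
Step 1. For $x\in I$, choose $f_x\in C_c^\infty((-\infty,0))$ that agrees with $\1_{\{x\}}$ on $E$. There are no negative jumps, so $\G f_x=0$ on $\R_+$. By \eqref{eq:forward}, the vector $(\Delta_t(\{x\}))_{x\in I}$ solves a homogeneous linear differential equation with zero initial value. Hence $\Delta_t$ is carried by $\R_+$.

For $\lambda\ge0$, set $k_\lambda(\eta):=(e^{-\lambda\eta}-1+\lambda\eta)/\eta^2\ge0$ and, with $b_2:=0$,
\[
\Psi_j(\lambda):=-b_j\lambda+\int k_\lambda\,p_j\,d\mu,\qquad j=0,1,2.
\]
The function $F(t,\lambda):=\int e^{-\lambda x}\Delta_t(dx)$ is bounded, and it vanishes for $t=0$ and for $\lambda=0$. Since $E$ is bounded below, \eqref{eq:forward} applies to $x^je^{-\lambda x}$. It shows that $F$ is of class $C^{1,2}$ and that
\begin{equation}\label{eq:laplace}
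\partial_tF=\A F,\qquad \A:=\Psi_2\,\partial_\lambda^2-\Psi_1\,\partial_\lambda+\Psi_0.
\end{equation}
As $p(\cdot,\eta)\ge0$ on $\R_+$, we have $\mu$-a.e.
\begin{equation}\label{eq:copos}
p_0\ge0,\qquad p_2\ge0,\qquad -p_1\le2\sqrt{p_0p_2}.
\end{equation}
In particular $\Psi_2\ge0$.

\smallskip
Step 2. We need the invariance conditions at the endpoint: no diffusion, jumps of finite variation, and an inward compensated drift. They are proved for general closed sets in \cite{AJ}. Here is a direct derivation in our setting.

Apply Lemma \ref{lem:pmp} at $0$ to a test function that equals $e^{-\lambda x}$ near $[0,R]$ and is at most one on $E$. This gives $\Psi_0(\lambda)\le0$. As $\lambda\to\infty$, $k_\lambda(\eta)/\lambda$ tends to $1/\eta\in(0,\infty]$. By Fatou's lemma,
\[
p_0(0)\mu(\{0\})=0\qquad\text{and}\qquad\int_{\eta>0}\frac{p_0}{\eta}\,d\mu\le b_0 .
\]
Consequently,
\begin{equation}\label{eq:killing}
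-\Psi_0(\lambda)\ge\int_{\eta>0}(1-e^{-\lambda\eta})\,\frac{p_0}{\eta^2}\,d\mu .
\end{equation}

\smallskip
Step 3. For $\eta>0$ we have $k_\lambda(\eta)\le\lambda(1-e^{-\lambda\eta})/\eta$, and hence
\[
2k_\lambda\sqrt{p_0p_2}\le\lambda\Big((1-e^{-\lambda\eta})^2\frac{p_0}{\eta^2}+p_2\Big)
\le\lambda\Big((1-e^{-\lambda\eta})\frac{p_0}{\eta^2}+p_2\Big).
\]
By Step 2, the point $\eta=0$ does not contribute to $\int k_\lambda\sqrt{p_0p_2}\,d\mu$. Put $K:=|b_1|+\int p_2\,d\mu$. Then \eqref{eq:copos} and \eqref{eq:killing} give $-\Psi_1\le\lambda(K-\Psi_0)$. Thus $h(\lambda):=1+\lambda$ satisfies
\[
\A h=-\Psi_1+(1+\lambda)\Psi_0\le K\lambda+\Psi_0\le Kh .
\]

For $\epsilon>0$, let $H:=\pm F-\epsilon e^{(K+1)t}h$. By \eqref{eq:laplace}, $\partial_tH-\A H<0$. Moreover, $H$ is negative for $t=0$, for $\lambda=0$ and for large $\lambda$. At a positive maximum of $H$ over $[0,t_0]\times\R_+$ we would have $\partial_tH\ge0$ and $\A H\le0$, because $\Psi_2\ge0\ge\Psi_0$. Hence $H\le0$. Letting $\epsilon\downarrow0$ gives $F=0$, and so $\Delta_t=0$.

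\medskip
\noindent\textbf{Part c.} It remains to treat $E=\R$. Then
\[
M(\eta):=\begin{pmatrix}p_0(\eta)&p_1(\eta)/2\\ p_1(\eta)/2&p_2(\eta)\end{pmatrix}
\]
is positive semi-definite for $\mu$-a.e.\ $\eta$. Rows and columns are indexed by $\{0,1\}$. Let $S,T,\Gamma,c$ be as in Lemma \ref{lem:freq}, and put $m:=\int p_2\,d\mu$.

\smallskip
Step 1. Define the complex symmetric matrix
\[
\Lambda(u):=\int\frac{1-e^{iu\eta}+iu\eta}{\eta^2}\,M(\eta)\mu(d\eta).
\]
Its real part is $S(u)$, so $\operatorname{Re}(V^*\Lambda V)=V^*SV$ for $V\in\mathbb C^2$. We claim that
\begin{equation}\label{eq:CS}
|(\Lambda'(u)V)_1|^2\le2m\,V^*S(u)V,\qquad
|(\Lambda(u)V)_1|^2\le4m\,u^2\,V^*T(u)V.
\end{equation}
Indeed, $|(MV)_1|^2\le p_2\,V^*MV$. The scalar factor in the integrand of $\Lambda'$ has squared modulus $2(1-\cos u\eta)/\eta^2$. The one in $\Lambda$ has modulus at most $2|u|\min(|u|,1/|\eta|)$. Both bounds now follow from the Cauchy--Schwarz inequality in $L^2(\mu)$.

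\smallskip
Step 2. Define the even Lipschitz weight
\[
w(u):=\exp\Big(-16\int_1^{|u|\vee1}\1_\Gamma(v)\,\frac{dv}{v}\Big).
\]
By Lemma \ref{lem:freq}, each interval $[2^k,2^{k+1}]$ contributes at least $1/4$ to the integral. Therefore
\begin{equation}\label{eq:w}
0<w(u)\le C(1+|u|)^{-5},\qquad |u\,w'(u)|\le16\,w(u)\1_\Gamma(|u|)\quad\text{a.e.}
\end{equation}
Since $T(u)\le S(u)/c$ whenever $|u|\in\Gamma$, we deduce from \eqref{eq:CS} that, for a.e.\ $u$ and all $V\in\mathbb C^2$,
\begin{equation}\label{eq:comm}
|w'|\,|(\Lambda V)_1|+w\,|(\Lambda'V)_1|\le C\,w\,(V^*SV)^{1/2}.
\end{equation}

\smallskip
Step 3. Let $F(t,u):=\int e^{iux}\Delta_t(dx)$, $D:=-i\partial_u$ and $V:=(F,DF)^\top$. The derivatives $D^jF=\int x^je^{iux}\Delta_t(dx)$ are bounded in $u$, locally uniformly in $t$. By \eqref{eq:forward},
\begin{align*}
\partial_tF&=ib_0uF+b_1u\,\partial_uF-\sum_{j,k\in\{0,1\}}\Lambda_{jk}D^{j+k}F\\
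&=ib_0uF+b_1u\,\partial_uF-(\Lambda V)_0-D\big[(\Lambda V)_1\big]-i(\Lambda'V)_1 .
\end{align*}
Set $\mathcal E(t):=\int w|F(t,u)|^2du$. Multiply the last identity by $w\overline F$, integrate in $u$ and take real parts. Since $|\Lambda|+|\Lambda'|\le C(1+u^2)$, \eqref{eq:w} justifies differentiation under the integral and integration by parts without boundary terms. We obtain
\begin{align*}
\frac12\mathcal E'(t)={}&-\frac{b_1}2\int(uw)'|F|^2du-\int w\,V^*SV\,du\\
&-\operatorname{Re}\int i\overline F\big(w'(\Lambda V)_1+w(\Lambda'V)_1\big)du .
\end{align*}
By \eqref{eq:w}, \eqref{eq:comm} and Young's inequality,
\[
\frac12\mathcal E'(t)\le C\mathcal E(t)+\int w\Big(C|F|(V^*SV)^{1/2}-V^*SV\Big)du\le C\mathcal E(t).
\]
As $\mathcal E(0)=0$, Gronwall's lemma gives $\mathcal E=0$. Since $w>0$, we conclude that $F=0$, that is, $\Delta_t=0$.
\end{proof}

\section{Non-uniqueness in dimension two}\label{sec:two}

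As in \cite{KK}, we obtain different solutions from different state spaces that contain the same starting point. The new feature is their shape. Each is an arithmetic lattice whose mesh grows continuously from zero, so the jumps remain bounded. Following such a lattice requires a singular drift. We produce this drift as the compensator of slightly asymmetric jumps, so that it does not appear in $b$.

Let $E:=[0,1]\times\R$, with coordinates $(z,y)$, and set
\[
q_\pm(z,y):=1+\frac{y^2}4\mp(1-z)y .
\]
These polynomials are nonnegative on $E$. In \eqref{eq:G}, take $b(z,y):=(1-z,0)^\top$ and
\begin{equation}\label{eq:char}
a(z,y):=\1_{\{z=0\}}\begin{pmatrix}0&0\\0&1+y^2/4\end{pmatrix},\qquad
\nu((z,y),\cdot):=\1_{\{z>0\}}\sum_\pm\frac{q_\pm(z,y)}{2z^2}\,\delta_{(0,\pm z)} .
\end{equation}
By Taylor's formula, at every point of $E$,
\begin{equation}\label{eq:smooth}
\G f(z,y)=(1-z)f_z(z,y)+\frac12\sum_\pm q_\pm(z,y)\int_0^1(1-s)f_{yy}(z,y\pm sz)\,ds .
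\end{equation}
Thus \eqref{H1} holds with $R=1$, and \eqref{H2} holds because $q_\pm$ have degree two. Formula \eqref{eq:smooth} also shows that $\G f$ is smooth for smooth $f$, and that the symbol $e^{-iu^\top x}\G[e^{iu^\top\cdot}](x)$ extends to an entire function of $(x,u)$.

For $\phi\in[0,1)$, define the closed set
\[
D_\phi:=\big(\{0\}\times\R\big)\cup\{(z,y):0<z\le1,\ y\in z(\phi+\Z)\}.
\]
Two distinct sets $D_\phi$ meet only on the line $z=0$.

\begin{theorem}\label{thm:two}
Let $\G$ be given by \eqref{eq:smooth}, and let $y_0\in\R$.
\begin{enumerate}[{\rm(i)}]
\item For each $\phi\in[0,1)$, there is exactly one law $\PP_{y_0}^\phi$ of a $D_\phi$-valued solution started at $(0,y_0)$.
\item The laws $\PP_{y_0}^\phi$ have the same mixed moments. At every time $t>0$, their marginals are pairwise singular.
\item Every solution started at $(0,y_0)$ stays in $D_\Theta$ for some random $\Theta\in[0,1)$. Its conditional law given $\Theta=\phi$ is $\PP_{y_0}^\phi$.
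\item There is no Feller process on $E$ that is a solution from every starting point.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $q_+-q_-=-2(1-z)y$, we have, for $z>0$,
\begin{equation}\label{eq:rays}
\G f=\frac{1-z}{z}\,(zf_z+yf_y)+\sum_\pm\frac{q_\pm}{2z^2}\big(f(z,y\pm z)-f(z,y)\big).
\end{equation}
We write solutions as $X=(Z,Y)$. By \eqref{eq:char}, $Z_t=1-(1-Z_0)e^{-t}$. By Lemma \ref{lem:mom}, $Y$ is a square-integrable martingale and $\E|Y_t-Y_0|^2\to0$ as $t\downarrow0$.

\medskip
\noindent\textbf{Part a.} We show that $D_\phi$ is a state space, using Lemma \ref{lem:pmp}. Let $f\in C_c^\infty(\R^2)$ attain its maximum over $D_\phi$ at $(z,y)$.

Suppose that $z>0$. Then $(z,y\pm z)\in D_\phi$, so the sum in \eqref{eq:rays} is nonpositive. The first term vanishes if $z=1$. It also vanishes if $z<1$, because $D_\phi$ contains $(rz,ry)$ for all $r$ near $1$.

Suppose that $z=0$. As $D_\phi$ contains the line $z=0$, we have $f_y=0$ and $f_{yy}\le0$ at $(0,y)$. For $\epsilon\in(0,1]$, choose $(\epsilon,y_\epsilon)\in D_\phi$ with $|y_\epsilon-y|\le\epsilon$. Then
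\[
0\ge f(\epsilon,y_\epsilon)-f(0,y)=\epsilon f_z(0,y)+O(\epsilon^2),
\]
so $f_z(0,y)\le0$. By \eqref{eq:smooth}, $\G f(0,y)\le0$.

This proves existence in (i). It also proves (ii): the mixed moments agree by Lemma \ref{lem:mom}, and $Y_t\in(1-e^{-t})(\phi+\Z)$ for a $D_\phi$-valued solution started at $(0,y_0)$.

\medskip
\noindent\textbf{Part b.} We prove uniqueness in (i). Fix $\phi$ and $s>0$, and let $X$ be a $D_\phi$-valued solution started at $(0,y_0)$. By \eqref{eq:rays}, the process $Y_t/Z_t-\phi$, $t\ge s$, solves the martingale problem of a time-inhomogeneous birth and death chain on $\Z$ with locally bounded rates. This problem has a unique solution up to explosion. By Part a, there is no explosion from any initial state. Hence $Y$ is Markov on $[s,\infty)$, with transition kernels $Q_{s,t}$ that do not depend on the solution.

Start two copies of the chain at time $s$ from lattice points $y\le y'$. Let them move independently until they meet, and together afterwards. Before meeting they never jump simultaneously, so they stay ordered. The martingale property then gives $\E|Y'_t-Y_t|=y'-y$. Thus $Q_{s,t}g$ is $1$-Lipschitz on $Z_s(\phi+\Z)$ whenever $g$ is $1$-Lipschitz.

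For two $D_\phi$-valued solutions $X,\widetilde X$ started at $(0,y_0)$, and for such $g$, it follows that
\[
|\E g(Y_t)-\E g(\widetilde Y_t)|=|\E Q_{s,t}g(Y_s)-\E Q_{s,t}g(\widetilde Y_s)|
\le\E|Y_s-y_0|+\E|\widetilde Y_s-y_0| .
\]
The right-hand side tends to zero as $s\downarrow0$. So the marginals agree, and the Markov property at positive times shows that the laws agree.

\medskip
\noindent\textbf{Part c.} Let $\Phi(z,y):=\exp(2\pi iy/z)$ for $z>0$. By \eqref{eq:rays}, $\G\Phi=0$. For any solution and any $s$ with $Z_s>0$, Lemma \ref{lem:mom}, applied after cutting $\Phi$ off near $z=0$, shows that $(\Phi(X_t))_{t\ge s}$ is a martingale. It has modulus one, so it is constant. Hence the fractional part $\Theta$ of $Y_t/Z_t$ does not depend on $t$, as long as $Z_t>0$.

If $X_0=(0,y_0)$, then $\Theta$ is $\sigma(X_s)$-measurable for every $s>0$. Conditioning on $\Theta$ therefore preserves the martingale problem on $[s,\infty)$ for every $s>0$, and on $[0,\infty)$ by bounded convergence. Now (iii) follows from (i).

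Finally, suppose that a Feller process as in (iv) exists, with kernels $P_t$, and fix $t>0$. Since $\Theta$ is conserved, $P_t((\epsilon,\epsilon\phi),\cdot)$ is carried by $D_\phi$. Let $\epsilon\downarrow0$. By the Feller property, $P_t((0,0),\cdot)$ is carried by the closed set $D_\phi$ for every $\phi$. It is thus carried by $D_0\cap D_{1/2}=\{0\}\times\R$, which contradicts $Z_t=1-e^{-t}>0$.
\end{proof}

\begin{remark}
Multiplying $X$ by a small constant makes the bound $R$ as small as we like. Adding constant coordinates gives examples in every dimension $d\ge2$. One can also add the term $f(0,y)-f(z,y)$ to $\G f$, which preserves \eqref{H1}--\eqref{H2}. The process is then sent back to the line $z=0$ at the times of a Poisson process, and can be restarted with any $\phi$. For this operator, uniqueness fails from every point of $E$.
\end{remark}

\begin{remark}
Since $Z$ is deterministic, $Y$ alone is a real-valued process with bounded jumps and a time-dependent polynomial generator. Hence Theorem \ref{thm:one} does not extend to time-dependent coefficients, even when the symbol is analytic in time. The obstruction is visible in Part c of its proof. The matrix $S$ now vanishes at the frequencies $2\pi k/Z_t$, and these pass through all large values as $t\downarrow0$. No fixed set $\Gamma$ can avoid them.
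\end{remark}

\appendix
\section{Technical lemmas}

The following facts are standard. They hold in any dimension under \eqref{H1}--\eqref{H2}. Applying \eqref{H2} in degrees one and two gives
\begin{equation}\label{eq:growth}
|b(x)|^2+\Tr a(x)+\int|\eta|^2\nu(x,d\eta)\le C(1+|x|^2),\qquad x\in E.
\end{equation}
Fix $\chi\in C_c^\infty(\R^d)$ equal to one near the origin, and set $\chi_n:=\chi(\cdot/n)$. By \eqref{H1} and \eqref{eq:growth}, $(\chi_n,\G\chi_n)\to(1,0)$ boundedly and pointwise on $E$.

The first lemma contains the moment formula of \cite{CKT,FL20}.

\begin{lemma}\label{lem:mom}
Let $X$ be a solution started at $x$. All moments of $|X_t|$ are locally bounded in $t$. The process $f(X_t)-\int_0^t\G f(X_s)ds$ is a martingale for every smooth $f$ that has polynomial growth together with its first two derivatives. The mixed moments of $X$ depend only on $\G$ and $x$.
\end{lemma}

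\begin{proof}
By localization and \cite[Theorem II.2.42]{JS}, $X$ is a semimartingale with differential characteristics $(b,a,\nu)$ evaluated along $X$. In particular its jumps are bounded by $R$, and the process in the statement is a local martingale.

For $g_k:=(1+|\cdot|^2)^k$, \eqref{H2} gives $|\G g_k|\le C_kg_k$. Let $\tau_n$ be the exit time from the ball of radius $n$. Gronwall's lemma yields $\E g_k(X_{t\wedge\tau_n})\le g_k(x)e^{C_kt}$. As $k$ is arbitrary, the first two assertions follow by Fatou's lemma and uniform integrability.

By \eqref{H2}, the conditional moments of $X_t$ of degree at most $k$, given the past up to time $s$, solve a closed linear differential system in $t\ge s$. They are therefore polynomials in $X_s$ that do not depend on the solution. Successive conditioning gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:marg}
Suppose that, for every $x\in E$, all solutions started at $x$ have the same one-dimensional marginals. Then, for every $x\in E$, they have the same law.
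\end{lemma}

\begin{proof}
The martingale problem is determined by countably many test functions. Hence a solution with a random initial value disintegrates into solutions with deterministic initial values. The marginals are thus unique for every initial distribution, and \cite[Theorem 4.4.2]{EK} applies.
\end{proof}

The last lemma is the usual link between invariance and the positive maximum principle, as used for instance in \cite{AJ,FL16}.

\begin{lemma}\label{lem:pmp}
Let $D\subset E$ be closed, and assume that $\G f$ is continuous on $D$ for all $f\in C_c^\infty(\R^d)$. Then $D$ is a state space if and only if $\G f(x)\le0$ whenever $f\in C_c^\infty(\R^d)$, $x\in D$ and $f(x)=\max_Df\ge0$.
\end{lemma}

\begin{proof}
For necessity, let $X$ be a $D$-valued solution started at $x$. Then $\E\int_0^t\G f(X_s)ds\le0$. Divide by $t$ and let $t\downarrow0$.

Conversely, the condition implies that $\G f|_D$ depends only on $f|_D$. By \eqref{H1}, $\G f$ has bounded support. So $\G$ induces a densely defined operator on $C_0(D)$ that satisfies the positive maximum principle. By \cite[Theorem 4.5.4]{EK}, its martingale problem has a c\`adl\`ag solution in the one-point compactification of $D$, from every starting point. Since $(\chi_n,\G\chi_n)\to(1,0)$ boundedly and pointwise, this solution has c\`adl\`ag paths in $D$ by \cite[Theorem 4.3.8]{EK}.
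\end{proof}

\end{document}
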